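\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\Leb}{\mathrm{L}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1.} \emph{#2}}

\begin{document}

\title[A short proof of the nonlocal-to-local limit]{Singular limit for nonlocal conservation laws with monotone kernels: a short proof}
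\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the traffic model $\pt u_\eps+\px(V(u_\eps\ast\gamma_\eps)u_\eps)=0$ as the look-ahead kernel $\gamma_\eps$ shrinks to a Dirac mass. For data in $\Leb^1\cap\Leb^\infty$, Coclite, De Nitti, and Huang proved that the entropy production of $u_\eps\ast\gamma_\eps$ is compact, and deduced strong convergence to the entropy solution by compensated compactness. They treated strictly monotone kernels and the piecewise constant kernel by separate arguments. We give one short proof of their theorems. An elementary identity bounds the increments of the velocity at every shift of order $\eps$, and Kuznetsov's lemma turns this bound into an $\Leb^1$ error estimate. Compactness of the entropy production is then a corollary. The proof needs no nonlinearity of the flux and applies to all monotone kernels, a case left open in their work.
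\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlocal conservation laws}

In nonlocal traffic models, drivers choose their speed from an average of the density ahead of them. We consider the Cauchy problem
\begin{align}\label{eq:nonlocal}
\begin{cases}
\pt u_\eps+\px\big(V(w_\eps)\,u_\eps\big)=0,\qquad w_\eps\coloneqq\gamma_\eps\ast u_\eps, & t>0,\ x\in\R,\\
u_\eps(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{align}
where $\gamma_\eps\coloneqq\eps^{-1}\gamma(\cdot/\eps)$ and the convolution acts on $x$. The unknown $u_\eps$ is the \emph{density} of cars, and $w_\eps$ is called the \emph{nonlocal impact}. Our assumptions on the \emph{initial datum}, the \emph{velocity function}, and the \emph{kernel} are
\begin{align}
&u_0\in\Leb^1(\R),\qquad 0\le u_0\le1,\label{ass:u0}\\
&V\in\mathrm{Lip}([0,1]),\qquad V\text{ non-increasing},\label{ass:V}\\
&\gamma\in\mathrm{BV}(\R),\quad\gamma\ge0,\quad\textstyle\int_\R\gamma=1,\quad\gamma=0\text{ on }]0,\infty[,\quad\gamma\text{ non-decreasing on }]-\infty,0].\label{ass:gamma}
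\end{align}
We put $M\coloneqq\|u_0\|_{\Leb^1}$, $\gamma_0\coloneqq\gamma(0^-)$, $\R_+\coloneqq[0,\infty[$, and $\Pi_T\coloneqq\,]0,T[\,\times\R$, and we fix a Lipschitz constant $L>0$ for $V$.

By \cite[Proposition 2.1]{CCMS23}, problem \eqref{eq:nonlocal} has exactly one bounded distributional solution; it lies in $\mathrm C(\R_+;\Leb^1_\loc(\R))$ and takes values in $[0,1]$. Testing with $e^{-|x|/r}$, applying Gr\"onwall's lemma, and letting $r\to\infty$ shows that mass is conserved. Therefore
\begin{align}\label{eq:bounds}
u_\eps,\,w_\eps\in\mathrm C(\R_+;\Leb^1(\R)),\qquad 0\le u_\eps,\,w_\eps\le1,\qquad\|u_\eps(t)\|_{\Leb^1}=\|w_\eps(t)\|_{\Leb^1}=M.
\end{align}

\subsection{Nonlocal-to-local singular limit problem}

As $\eps\searrow0$, one expects to recover the entropy solution $u$ of
\begin{align}\label{eq:local}
\pt u+\px f(u)=0,\qquad u(0,\cdot)=u_0,\qquad f(\xi)\coloneqq\xi\,V(\xi).
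\end{align}
This was proved for monotone data in \cite{KP19}, and for the exponential kernel
\begin{align}\label{eq:exp}
\gamma(z)=e^z\,\mathbf 1_{]-\infty,0]}(z)
\end{align}
with BV data bounded away from zero in \cite{BS20,BS21}. Near vacuum, the total variation of $u_\eps$ can blow up \cite{CCMS21}. That of $w_\eps$ does not increase if the kernel is exponential \cite{CCDKP23} or, more generally, convex \cite{CCMS23}, and this gives strong convergence of $w_\eps$ for BV data. The paper \cite{CCMS23} also shows that every strong limit of $w_\eps$ is the entropy solution, and that the variation of $w_\eps$ can grow when $\gamma=\mathbf 1_{[-1,0]}$. The passage from $w_\eps$ to $u_\eps$ is studied in \cite{DH25b}.

Coclite, De Nitti, and Huang \cite{CDH25} dispensed with both convexity and bounded variation. For an entropy $\eta\in\mathrm C^2(\R)$ with flux $q$, where $q'=\eta'f'$, they proved that
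\begin{align}\label{eq:compact}
\{\pt\eta(w_\eps)+\px q(w_\eps)\}_{\eps>0}\quad\text{is relatively compact in }\mathrm W^{-1,2}_\loc(\R_+\times\R)
\end{align}
in two cases: when $\gamma=\mathbf 1_{[-1,0]}$ and $V(\xi)=1-\xi$, and when $\gamma'>0$ a.e.\ on $]-\infty,0[$. For the kernel \eqref{eq:exp}, assuming $V'\le-v_\ast<0$ and $\eta(0)=0$, they obtained \eqref{eq:compact} for $u_\eps$ as well \cite[Theorem 1.1]{CDH25}. If $f$ is affine on no interval, Tartar's compensated compactness theorem and the admissibility result of \cite{CCMS23} then give convergence to $u$ in $\Leb^p_\loc$ \cite[Theorem 1.2]{CDH25}.

Later, Keimer and Pflug \cite{KP26} used Hamilton--Jacobi equations to prove convergence for all monotone kernels, in a more general class of models. Their convergence is weak-$\ast$, which by itself gives neither \eqref{eq:compact} nor strong convergence.

\subsection{Main results}

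We prove the two theorems of \cite{CDH25} without their additional hypotheses on $\gamma$, $V$, $f$, and $\eta$.

\begin{theorem}[Compactness of the entropy production]\label{th:main}
Assume \eqref{ass:u0}--\eqref{ass:gamma}, and let $\eta\in\mathrm C^2(\R)$.
\begin{enumerate}[(i)]
\item The nonlocal impact $w_\eps$ satisfies \eqref{eq:compact}.
\item If $\gamma$ is the kernel \eqref{eq:exp}, then \eqref{eq:compact} also holds with $u_\eps$ in place of $w_\eps$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Convergence]\label{th:conv}
Assume \eqref{ass:u0}--\eqref{ass:gamma}, and let $u$ be the entropy solution of \eqref{eq:local}. Let $T>0$ and $1\le p<\infty$.
\begin{enumerate}[(i)]
\item As $\eps\searrow0$, we have $w_\eps\to u$ in $\mathrm C([0,T];\Leb^p(\R))$.
\item If $\gamma$ is the kernel \eqref{eq:exp}, then also $u_\eps\to u$ in $\mathrm C([0,T];\Leb^p(\R))$.
\end{enumerate}
\end{theorem}

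We reverse the logical order of \cite{CDH25}: Theorem~\ref{th:conv} is proved directly, and Theorem~\ref{th:main} follows from it. Murat's lemma, Tartar's theorem, and the admissibility result of \cite{CCMS23} are not used. We quote only the well-posedness of \eqref{eq:nonlocal} and \eqref{eq:local} and, for the exponential kernel, the method of characteristics.

The difficulty is the following. The error in the entropy inequalities for $w_\eps$ involves the increments $V(w_\eps(x+h))-V(w_\eps(x))$ for all shifts $h$ within the horizon. The entropy dissipation controls them only for the shifts at which the kernel varies, and for $\gamma=\mathbf 1_{[-1,0]}$ this leaves just $h=\eps$. This is the reason for the two cases in \cite{CDH25}. Our new ingredient is the identity \eqref{eq:identity}, obtained by pairing $w_\eps(x)$ with the mass of cars in $[x,x+h]$. It controls each shift separately, whatever the kernel. Pairings of this kind are in the spirit of Varadhan's interaction identity, which Golse and Perthame \cite{GP13} applied to local conservation laws.

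The other ingredients are known, and we include their short proofs. Lemma~\ref{lm:kuz} is a form of Kuznetsov's lemma \cite{Kuz76,BP98}, which was applied to \eqref{eq:nonlocal} with convex kernels and BV data in \cite{CCMS23}. Proposition~\ref{prop:entropy} is the continuous version of a discrete entropy inequality of De Nitti and Huang \cite{DH25a}. The inequalities \eqref{eq:B} and \eqref{eq:dissipation} appear in \cite{CDH25}. Proposition~\ref{prop:exp} is the total variation estimate of \cite{CCDKP23}, in the form used in \cite[Remark 7.1]{CDH25}.

\subsection{Outline of the paper}

Section~\ref{sec:kuz} contains Kuznetsov's lemma. In Section~\ref{sec:entropy} we derive entropy inequalities for $w_\eps$, and in Section~\ref{sec:error} we show that their error term vanishes. Section~\ref{sec:exp} compares $u_\eps$ with $w_\eps$ for the exponential kernel. The theorems are proved in Section~\ref{sec:proof}, and Section~\ref{sec:conclusion} lists some remaining questions.

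\section{Kuznetsov's lemma}\label{sec:kuz}

Let $\Psi(a,b)\coloneqq\sgn(a-b)\,(f(a)-f(b))$, with $\sgn0=0$. The entropy solution of \eqref{eq:local} is the unique $u\in\mathrm C(\R_+;\Leb^1(\R))$ with values in $[0,1]$ such that $u(0)=u_0$ and
\begin{align}\label{eq:kruzkov}
\pt|u-k|+\px\Psi(u,k)\le0\quad\text{in distributions, for all }k\in[0,1].
\end{align}
The solution map is an $\Leb^1$-contraction; see \cite{Kru70} and, for Lipschitz fluxes, \cite[Chapter 6]{Daf16}. Hence, for $t\ge0$ and $\delta>0$,
\begin{align}\label{eq:modulus}
\sup_{|y|\le\delta}\|u(t,\cdot+y)-u(t)\|_{\Leb^1}\le\omega(\delta)\coloneqq\sup_{|y|\le\delta}\|u_0(\cdot+y)-u_0\|_{\Leb^1},
\end{align}
and $\omega(\delta)\to0$ as $\delta\searrow0$.

\begin{lemma}[Kuznetsov's estimate]\label{lm:kuz}
Let $w\in\mathrm C([0,T];\Leb^1(\R))$ take values in $[0,1]$, and let $E\in\Leb^1(\Pi_T)$. Suppose that for every $k\in[0,1]$ there is a function $F_k$ such that
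\begin{align}\label{eq:approx}
\pt|w-k|+\px\Psi(w,k)\le\px F_k\quad\text{in }\mathcal D'(\Pi_T),\qquad|F_k|\le E.
\end{align}
Then, for all $t\in[0,T]$ and $\delta>0$,
\[
\|w(t)-u(t)\|_{\Leb^1}\le\|w(0)-u_0\|_{\Leb^1}+2\omega(\delta)+\frac2\delta\|E\|_{\Leb^1(\Pi_T)}.
\]
\end{lemma}

\begin{proof}
Choose $0\le\theta\in\mathrm C_c^\infty(]-\delta,\delta[)$ with $\int\theta=1$ and $\|\theta'\|_{\Leb^1}\le2/\delta$, and set
\begin{align*}
\Phi(t,s)&\coloneqq\iint_{\R^2}|w(t,x)-u(s,y)|\,\theta(x-y)\dd x\dd y,\\
Q(t,s)&\coloneqq\iint_{\R^2}\Psi(w(t,x),u(s,y))\,\theta'(x-y)\dd x\dd y.
\end{align*}
Both integrals converge absolutely, and $\Phi$ is continuous on $[0,T]^2$. Test \eqref{eq:approx} with $\theta(x-y)$ for $k=u(s,y)$, and integrate in $y$. Likewise, test \eqref{eq:kruzkov}, written in the variables $(s,y)$, for $k=w(t,x)$, and integrate in $x$. Since $\Psi$ is symmetric, we obtain
\[
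\pt\Phi\le Q+\frac2\delta\|E(t)\|_{\Leb^1},\qquad\partial_s\Phi\le-Q\qquad\text{in }\mathcal D'(]0,T[^2).
\]
Adding these inequalities and integrating along the diagonal gives $\Phi(t,t)\le\Phi(0,0)+\frac2\delta\|E\|_{\Leb^1(\Pi_T)}$. By \eqref{eq:modulus}, $\Phi(t,t)$ differs from $\|w(t)-u(t)\|_{\Leb^1}$ by at most $\omega(\delta)$ for every $t$.
\end{proof}

\section{Entropy balance}\label{sec:entropy}

In Sections~\ref{sec:entropy}--\ref{sec:exp} we fix $\eps,T>0$ and abbreviate
\[
\rho\coloneqq u_\eps,\qquad w\coloneqq w_\eps,\qquad v\coloneqq V(w_\eps).
\]
A superscript $h$ denotes a shift: $\phi^h(t,x)\coloneqq\phi(t,x+h)$.

By \eqref{ass:gamma}, there is a non-negative measure $\mu$ on $]0,\infty[$, of total mass $\gamma_0/\eps$, such that $\gamma_\eps(-s)=\mu(]s,\infty[)$ for a.e.\ $s>0$. For every bounded $\phi$, Fubini's theorem gives
\begin{align}\label{eq:layers}
\gamma_\eps\ast\phi(x)=\int\Big(\int_x^{x+h}\phi(y)\dd y\Big)\dd\mu(h),\qquad\px(\gamma_\eps\ast\phi)=\int(\phi^h-\phi)\dd\mu(h).
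\end{align}
In particular $\int h\dd\mu(h)=1$. Convolving \eqref{eq:nonlocal} with $\gamma_\eps$, we find
\begin{align}\label{eq:w}
\pt w=\int(\rho v-\rho^hv^h)\dd\mu(h),\qquad\px w=\int(\rho^h-\rho)\dd\mu(h).
\end{align}
Thus $w$ is Lipschitz, and $w$, $\pt w$, $\px w$ belong to $\Leb^\infty(0,T;\Leb^1(\R))$.

\begin{proposition}[Entropy inequalities for $w_\eps$]\label{prop:entropy}
The function $w$ satisfies \eqref{eq:approx} with
\[
E=E_\eps\coloneqq\int_0^\infty\gamma_\eps(-h)\,\rho^h\,|v^h-v|\dd h.
\]
\end{proposition}

\begin{proof}
Fix $k\in[0,1]$ and let $m\coloneqq\rho\,(V(k)-v)$. By \eqref{eq:w},
\[
\pt w+V(k)\,\px w=\int(m^h-m)\dd\mu(h).
\]
Since $V$ is non-increasing, $\sgn(w-k)\,m=|m|$. Multiplying by $\sgn(w-k)$ therefore gives
\[
\pt|w-k|+V(k)\,\px|w-k|\le\int\big(|m^h|-|m|\big)\dd\mu(h)=\px(\gamma_\eps\ast|m|).
\]
As $\Psi(w,k)=V(k)\,|w-k|-w\,|v-V(k)|$, this is the inequality in \eqref{eq:approx} with
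\[
F_k\coloneqq\gamma_\eps\ast|m|-w\,|v-V(k)|=\int_0^\infty\gamma_\eps(-h)\,\rho^h\,\big(|v^h-V(k)|-|v-V(k)|\big)\dd h.
\]
The triangle inequality gives $|F_k|\le E_\eps$.
\end{proof}

\section{Estimate of the error term}\label{sec:error}

Let $I(a)\coloneqq\int_0^aV(\xi)\dd\xi$. For $a,b\in[0,1]$, we have
\begin{align}\label{eq:B}
B(a,b)\coloneqq I(b)-I(a)-V(b)\,(b-a)\ge\frac{|V(a)-V(b)|^2}{2L}.
\end{align}
Indeed, by monotonicity, $B(a,b)$ is the integral of $|V(\xi)-V(b)|$ over the segment between $a$ and $b$. Put $d\coloneqq|V(a)-V(b)|$. The segment has length at least $d/L$ and the integrand is at least $d-L|\xi-a|$, so it suffices to integrate over the part where $|\xi-a|\le d/L$.

\begin{proposition}[Increments of the velocity]\label{prop:key}
For every $h>0$,
\begin{align}\label{eq:key}
J_\eps(h)\coloneqq\iint_{\Pi_T}\rho^h\,|v^h-v|\dd x\dd t\le M\Big(2LTh\big(1+\sqrt{\gamma_0LT/\eps}\,\big)\Big)^{1/2}.
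\end{align}
Moreover, $\|E_\eps\|_{\Leb^1(\Pi_T)}\to0$ as $\eps\searrow0$.
\end{proposition}

\begin{proof}
Let $D(h)\coloneqq\iint_{\Pi_T}\rho^h\,B(w,w^h)\dd x\dd t$. By the Cauchy--Schwarz inequality, \eqref{eq:bounds}, and \eqref{eq:B},
\begin{align}\label{eq:JD}
J_\eps(h)^2\le2LTM\,D(h).
\end{align}

\step{1}{An identity for each shift.} By \eqref{eq:w},
\begin{align}\label{eq:R}
R\coloneqq\pt w+\px I(w)=\pt w+v\,\px w=\int\rho^h\,(v-v^h)\dd\mu(h).
\end{align}
The mass $Z_h(t,x)\coloneqq\int_x^{x+h}\rho(t,y)\dd y$ satisfies
\[
0\le Z_h\le h,\qquad\pt Z_h=\rho v-\rho^hv^h,\qquad\px Z_h=\rho^h-\rho.
\]
Like $w$, it is Lipschitz and integrable on $\Pi_T$, with integrable derivatives. Integrating by parts, and then shifting by $h$ the two terms that contain the unshifted $\rho$, we get for a.e.\ $t$
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int_\R Z_h\,w\dd x
&=\int_\R\Big((\rho v-\rho^hv^h)\,w+(\rho^h-\rho)\,I(w)+Z_h\,R\Big)\dd x\\
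&=\int_\R\rho^h\Big(v^h\,(w^h-w)-I(w^h)+I(w)\Big)\dd x+\int_\R Z_h\,R\dd x.
\end{align*}
The last bracket equals $-B(w,w^h)$. Hence
\begin{align}\label{eq:identity}
D(h)=\iint_{\Pi_T}Z_h\,R\dd x\dd t-\Big[\int_\R Z_h\,w\dd x\Big]_{t=0}^{t=T}.
\end{align}

\step{2}{Averaging the identity.} We integrate \eqref{eq:identity} against $\mu$. By \eqref{eq:layers}, $\int Z_h\dd\mu(h)=w$. Also $wR=\pt(w^2/2)+\px\int_0^w\xi V(\xi)\dd\xi$, and the second term has zero integral in $x$. Therefore
\begin{align}\label{eq:dissipation}
\int D\dd\mu=\iint_{\Pi_T}wR\dd x\dd t-\Big[\int_\R w^2\dd x\Big]_{t=0}^{t=T}=-\frac12\Big[\int_\R w^2\dd x\Big]_{t=0}^{t=T}\le\frac M2.
\end{align}
Since $\mu$ has mass $\gamma_0/\eps$, it follows from \eqref{eq:R}, \eqref{eq:JD}, and \eqref{eq:dissipation} that
\[
\|R\|_{\Leb^1(\Pi_T)}\le\int J_\eps\dd\mu\le\Big(\frac{\gamma_0}{\eps}\int J_\eps^2\dd\mu\Big)^{1/2}\le M\sqrt{\gamma_0LT/\eps}.
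\]

\step{3}{Conclusion.} We return to \eqref{eq:identity} with a fixed $h$. As $0\le Z_h\le h$,
\[
D(h)\le h\,\|R\|_{\Leb^1(\Pi_T)}+hM\le hM\big(1+\sqrt{\gamma_0LT/\eps}\,\big),
\]
and \eqref{eq:JD} gives \eqref{eq:key}. In particular, $J_\eps(\eps s)=O(\eps^{1/4})$ for every fixed $s>0$. We also have the trivial bound $J_\eps\le LTM$. By dominated convergence,
\begin{equation}\label{eq:E}
\|E_\eps\|_{\Leb^1(\Pi_T)}=\int_0^\infty\gamma(-s)\,J_\eps(\eps s)\dd s\longrightarrow0.\qedhere
\end{equation}
\end{proof}

\section{The exponential kernel}\label{sec:exp}

\begin{proposition}[Distance between $u_\eps$ and $w_\eps$]\label{prop:exp}
If $\gamma$ is the kernel \eqref{eq:exp}, then
\[
\|u_\eps(t)-w_\eps(t)\|_{\Leb^1}\le\|u_0-\gamma_\eps\ast u_0\|_{\Leb^1}\qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
For this kernel, $\eps\,\px(\gamma_\eps\ast\phi)=\gamma_\eps\ast\phi-\phi$; that is, convolution with $\gamma_\eps$ inverts $1-\eps\px$. Set
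\[
z\coloneqq\rho-w=-\eps\,\px w,\qquad n\coloneqq w\,\px v.
\]
By \eqref{ass:V}, we have $\sgn(z)\,n=|n|\le L|z|/\eps$ almost everywhere. From $\rho v=(1-\eps\px)(wv)+\eps n$ we get $\gamma_\eps\ast(\rho v)=wv+\eps\,\gamma_\eps\ast n$, and thus $\pt w+\px(vw)=n-\gamma_\eps\ast n$. Subtracting this from the equation for $\rho$ gives
\[
\pt z+\px(vz)=\gamma_\eps\ast n-n.
\]
This is a linear continuity equation with a bounded Lipschitz velocity and a bounded integrable source. The method of characteristics (or renormalization \cite{DL89}) therefore allows us to multiply it by $\sgn z$ and integrate:
\[
\frac{\mathrm d}{\mathrm dt}\int_\R|z|\dd x=\int_\R\sgn(z)\,(\gamma_\eps\ast n-n)\dd x\le\|\gamma_\eps\ast n\|_{\Leb^1}-\|n\|_{\Leb^1}\le0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main} and Theorem~\ref{th:conv}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:conv}]
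By Proposition~\ref{prop:entropy} and Lemma~\ref{lm:kuz},
\begin{align}\label{eq:final}
\max_{0\le t\le T}\|w_\eps(t)-u(t)\|_{\Leb^1}\le\|\gamma_\eps\ast u_0-u_0\|_{\Leb^1}+2\omega(\delta)+\frac2\delta\|E_\eps\|_{\Leb^1(\Pi_T)}.
\end{align}
Let $\eps\searrow0$, using Proposition~\ref{prop:key}, and then let $\delta\searrow0$. This proves (i) for $p=1$, and Proposition~\ref{prop:exp} then gives (ii) for $p=1$. The case $p>1$ follows because $u_\eps$, $w_\eps$, and $u$ take values in $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Since $\eta$ and $q$ are Lipschitz on $[0,1]$, the map $\phi\mapsto\pt\eta(\phi)+\px q(\phi)$ is continuous from $\Leb^2_\loc$ to $\mathrm W^{-1,2}_\loc$ on functions with values in $[0,1]$. By Theorem~\ref{th:conv}, the entropy production of $w_\eps$, and that of $u_\eps$ in case (ii), therefore converge in $\mathrm W^{-1,2}_\loc$ as $\eps\searrow0$. This gives \eqref{eq:compact} along every sequence $\eps\searrow0$, which is the sense in which it is proved and used in \cite{CDH25}. The remaining sequences are covered by the next remark.
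\end{proof}

\begin{remark}[Parameters away from zero]
The following plays no role in the singular limit. Let $\eps_j\to\eps\in\,]0,\infty]$. By \eqref{eq:w}, the functions $w_{\eps_j}$ are equi-Lipschitz, so a subsequence converges locally uniformly. This settles case (i).

In case (ii), we may also assume that $u_{\eps_j}$ converges weakly-$\ast$. The limit solves \eqref{eq:nonlocal} with parameter $\eps$, where $w_\infty\coloneqq0$. We check that the convergence is strong. Let $\beta(\xi)\coloneqq\xi\log\xi$, $G'(\xi)\coloneqq\xi V'(\xi)$, and $A'\coloneqq\sqrt{-V'}$. For each value of the parameter, the method of characteristics and $\rho=w-\eps\px w$ give
\[
\pt\beta(\rho)+\px\big(v\beta(\rho)\big)=-\rho\,\px v=-\px G(w)-\eps\,|\px A(w)|^2,
\]
where the last term is absent if $\eps=\infty$. Testing on $\R_+\times\R$ with $\varphi\coloneqq e^{-|x|-\Lambda t}$, where $\Lambda>\max|V|$, yields
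\[
\iint\beta(\rho)\,(\Lambda+v\sgn x)\,\varphi+\eps\iint|\px A(w)|^2\,\varphi=\int_\R\beta(u_0)\,e^{-|x|}\dd x+\iint G(w)\,\px\varphi.
\]
Along our subsequence, the right-hand side converges to its value at the limit, and both terms on the left are lower semicontinuous. Hence the first term converges to its value at the limit. Since $\beta(\xi)-\xi^2/2$ is convex on $[0,1]$, so does the $\Leb^2$ norm of $u_{\eps_j}$ with the weight $(\Lambda+V(w_\eps)\sgn x)\varphi$. Thus $u_{\eps_j}$ converges in $\Leb^2_\loc$.
\end{remark}

\begin{remark}[Convergence rate]
Suppose that $u_0\in\mathrm{BV}(\R)$ and $\int_\R|z|\,\gamma(z)\dd z<\infty$. Then $\omega(\delta)=O(\delta)$ and $\|\gamma_\eps\ast u_0-u_0\|_{\Leb^1}=O(\eps)$, while \eqref{eq:key} and \eqref{eq:E} give $\|E_\eps\|_{\Leb^1(\Pi_T)}=O(\eps^{1/4})$. Choosing $\delta=\eps^{1/8}$ in \eqref{eq:final}, we obtain $\|w_\eps(t)-u(t)\|_{\Leb^1}=O(\eps^{1/8})$ uniformly on $[0,T]$.
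\end{remark}

\section{Conclusions and future directions}\label{sec:conclusion}

The identity \eqref{eq:identity} gives strong convergence of the nonlocal impact for every kernel satisfying \eqref{ass:gamma}, which answers the question raised in \cite[Section 8]{CDH25}. Two points are left open by the argument. The rate $\eps^{1/8}$ is slower than the rate $\eps^{1/2}$ known for convex kernels \cite{CCMS23}, and we do not know the optimal exponent for general kernels. Also, the proof uses the finiteness of the total mass, so data that are merely bounded would require a localized version of \eqref{eq:identity}.

\end{document}
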